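# Interior regularity of pluriclosed flow under an integral bound on the metric alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jordan and Streets proved derivative estimates for pluriclosed flow assuming pointwise bounds on the metric, its inverse and the torsion potential. We remove the assumption on the torsion potential and replace the other two by a single local integral bound. If $F=(1+\operatorname{tr}g^{-1})^{n+1}\det g$ is bounded in $L^p$ on a parabolic cylinder for some $p>1$, or only in $L\log^N L$ with $N>3n+3$, then $g$, $g^{-1}$ and all their derivatives are bounded in the interior. The statement is false for $p=1$, and false if the exponent $n+1$ is lowered.

## 1. Introduction

A Hermitian metric $g$ in complex dimension $n$ is pluriclosed if $\partial\bar\partial\omega=0$. Pluriclosed flow [ST] is the evolution $\partial_t\omega=-\rho_B^{1,1}$ of such metrics, where $\rho_B$ is the Bismut–Ricci form. A torsion potential is a $(2,0)$-form $\beta$ with $\bar\partial\beta=\partial\omega$ that evolves by $-\rho_B^{2,0}$. The pair $(g,\beta)$ defines a generalized metric $G$ on $T^{1,0}\oplus\Lambda^{1,0}$. Coordinate formulas are given in §2.

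For a background metric $\tilde g$, let $\Upsilon$ be the difference of the Chern connections of $g$ and $\tilde g$, and put
$$f_k(g,\tilde g)=\sum_{j=0}^k|\nabla^j\Upsilon|^{2/(1+j)}.$$
Define $f_k(G,\tilde G)$ in the same way.

### Known results

- Streets [S1, Theorem 1.7] proved $f_k\le C/t$ on compact manifolds, assuming pointwise bounds on $g$, $g^{-1}$ and $\beta$.
- Jordan and Streets [JS, Theorem 1.2] proved $f_k(G,\tilde G)\le K(t^{-1}+R^{-4})$ on balls of radius $R/2$, assuming $\Lambda^{-1}\tilde G\le G\le\Lambda\tilde G$. This hypothesis amounts to the same three pointwise bounds.
- The theory was extended to Courant and string algebroids in [GJS] and [GGS]. The general regularity theorem [GGS, Theorem 1.1] still assumes all three bounds. The Calabi estimate of Gallo and Vezzoni [GV, Theorem 1.1] for general Hermitian flows assumes pointwise bounds on $g$, $g^{-1}$ and the torsion.
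- On a compact manifold, a pointwise lower bound for $g$ implies the other two bounds [S1, Theorem 1.8]. That argument is global, and its constants depend on the smooth initial data.
- In his recent proof of the maximal existence conjecture on Kähler manifolds, Streets [S2, §2.5] obtains uniform parabolicity by a global Moser iteration. Its inputs include
$$\sup_t\int_M\Big[(\operatorname{tr}_g\tilde g)^{4n^2}+(\omega^n/\tilde\omega^n)^{4n}\Big]dV_{\tilde g}\le A,\tag{1.1}$$
a pointwise bound on a dilaton, and a lower bound on the weighted scalar curvature.

In the Kähler case, interior estimates under two-sided pointwise bounds on $g$ are in Sherman–Weinkove [SW]. For the elliptic complex Monge–Ampère equation, Błocki–Dinew [BD] proved interior regularity under an integral bound.

### Results

Let $B_r\subset\mathbb C^n$ be the Euclidean ball and $Q_r=\overline{B_r}\times[-r^2,0]$. We regard $g$ as a Hermitian matrix. Unmarked integrals are with respect to Lebesgue measure. Put
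$$\sigma=1+\operatorname{tr}g^{-1},\qquad F=\sigma^{n+1}\det g .$$

**Theorem 1.** *Let $N>3n+3$. Let $g$ be a smooth pluriclosed flow on $Q_R$ with*
$$R^{-2n-2}\int_{Q_R}F\log^N(e+F)\le\Lambda .\tag{1.2}$$
*Then $g$ has a torsion potential $\beta$ on $Q_{R/2}$ such that, on $Q_{R/2}$,*
$$C^{-1}I\le g\le CI,\qquad |D^k\partial_t^l g|+|D^k\partial_t^l\beta|\le C_{k,l}\,R^{-k-2l}\quad(k,l\ge0).$$
*Here $D$ denotes Euclidean spatial derivatives, $C=C(n,N,\Lambda)$ and $C_{k,l}=C(k,l,n,N,\Lambda)$.*

Nothing is assumed about torsion, torsion potentials, curvature, or initial or boundary data. Each of the following implies (1.2) on $Q_1$:

- an $L^p$ bound on $F$, for some $p>1$;
- a pointwise lower bound on $g$ and an $L^p$ bound on $\det g$, for some $p>1$;
- a pointwise upper bound on $g$ and an $L^q$ bound on $\operatorname{tr}g^{-1}$, for some $q>n$ (then $F\le C\sigma^n$).

By Hölder's inequality, (1.1) bounds $F$ in $L^{4/3}$ in coordinate charts. So (1.1) alone gives all interior estimates, with no dilaton, scalar curvature or Kähler hypothesis.

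To my knowledge, even the special case of two-sided pointwise bounds on $g$ is new. In the setting of [JS] it reads as follows.

**Corollary 2.** *Let $(M,\tilde g)$ be a compact Hermitian manifold. There is $\rho_0=\rho_0(\tilde g)>0$ with the following property. Let $R<\rho_0$, and let $g$ be a pluriclosed flow on $B_R(p)\times(0,\tau)$ with $\Lambda^{-1}\tilde g\le g\le\Lambda\tilde g$ there. Then*
$$\sup_{B_{R/2}(p)\times\{t\}}f_k(g,\tilde g)\le K(k,\Lambda,\tilde g)\,\big(t^{-1}+R^{-2}\big).$$
*Under the stronger hypothesis $\Lambda^{-1}\tilde G\le G\le\Lambda\tilde G$ of [JS], the same bound holds for $f_k(G,\tilde G)$, with $K=K(k,\Lambda,\tilde G)$.*

**Corollary 3 (Liouville theorem).** *A pluriclosed flow on $\mathbb C^n\times(-\infty,0]$ that satisfies (1.2), with fixed $N>3n+3$ and $\Lambda$, along a sequence $R\to\infty$ is a constant matrix. In particular this holds if $\Lambda^{-1}I\le g\le\Lambda I$.*

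**Corollary 4 (extension).** *Let $g$ be a pluriclosed flow on $M\times[0,\tau)$ with $\tau<\infty$, and put $\tilde F=(1+\operatorname{tr}_g\tilde g)^{n+1}\omega^n/\tilde\omega^n$. Suppose that $U\subset M$ is open and that, for some $N>3n+3$,*
$$\int_0^\tau\!\!\int_U\tilde F\log^N(e+\tilde F)\,dV_{\tilde g}\,dt<\infty .$$
*Then $g(t)$ converges in $C^\infty_{\rm loc}(U)$ to a metric as $t\to\tau$. If $U=M$ is compact, the flow extends past $\tau$.*

In §7 we show that Theorem 1 fails for $N=0$, that the exponent $n+1$ cannot be lowered, and that the rate $R^{-2}$ is optimal. We do not claim that the logarithmic threshold $3n+3$ is optimal.

### Idea of the proof

The function $\log\operatorname{tr}G$ is a subsolution of the heat equation, but it involves $\beta$. On each time slice the metric controls $\beta$ only in an integral sense, and only modulo a holomorphic form, which may drift in time.

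We therefore use a family of torsion potentials $\beta^s$, with $\beta^s$ normalized at time $s$, and integrate the corresponding subsolutions over $s$ as in Duhamel's formula. The resulting source term sees each $\beta^s$ only at the time where it is controlled. A complex Alexandrov–Bakelman–Pucci estimate on thin time slabs then bounds the metric and the drift together.

## 2. Evolution identities

This section recalls identities from [ST], [S1] and [JS]. Conventions differ between these sources, so we include short verifications.

Let $\nabla$ be the Chern connection, and write
$$\Gamma_{ij}^k=g^{\bar lk}\partial_ig_{j\bar l},\qquad T_{ij\bar k}=\partial_ig_{j\bar k}-\partial_jg_{i\bar k},\qquad \Box=\partial_t-g^{\bar qp}\partial_p\partial_{\bar q}.$$
The pluriclosed condition is $\partial_{\bar l}T_{ij\bar k}=\partial_{\bar k}T_{ij\bar l}$. For a Hermitian metric $h$ on a holomorphic bundle, the trace of its curvature in a holomorphic frame is
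$$S^h=g^{\bar qp}(-\partial_p\partial_{\bar q}h+\partial_ph\,h^{-1}\partial_{\bar q}h).$$
For pluriclosed metrics the flow has two equivalent forms [ST]:
$$\partial_tg_{i\bar j}=-S^g_{i\bar j}+T^2_{i\bar j}=\partial_{\bar j}\alpha_i+\partial_i\overline{\alpha_j}.$$
Here $T^2_{i\bar j}=g^{\bar lk}g^{\bar qp}T_{ik\bar q}\overline{T_{jl\bar p}}$ and $\alpha_i=g^{\bar qp}\partial_pg_{i\bar q}-\frac12\partial_i\log\det g$. Set
$$P_{ij}=\partial_i\alpha_j-\partial_j\alpha_i=g^{\bar qp}\nabla_pT_{ij\bar q}.$$
Both expressions equal $g^{\bar qp}\partial_pT_{ij\bar q}+\Gamma_{pi}^r\Gamma_{jr}^p-\Gamma_{pj}^r\Gamma_{ir}^p$. The second form of the flow gives
$$\partial_tT_{ij\bar k}=\partial_{\bar k}P_{ij}.\tag{2.1}$$

A *torsion potential* is a smooth skew matrix function $\beta$ with
$$\partial_{\bar k}\beta_{ij}=T_{ij\bar k},\qquad\partial_t\beta=P.$$
Its generalized metric is defined by
$$|X+\xi|_G^2=|X|_g^2+|\xi+\iota_X\beta|_g^2,\qquad(\iota_X\beta)_j=X^i\beta_{ij}.$$
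We write $G$ as a matrix in the coordinate frame. Then $\det G=1$. Put $H=\operatorname{tr}G$ and $\Upsilon=\partial G\,G^{-1}$.

**Lemma 5** ([JS, Propositions 3.2 and 3.3], with flat background). *For every torsion potential,*
$$\Box G=-g^{\bar qp}\partial_pG\,G^{-1}\partial_{\bar q}G,\qquad \Box|\Upsilon|^2_{g,G}\le0 .\tag{2.2}$$
*Consequently $\Box\log H\le0$.*

*Proof.* If a bundle metric satisfies $\partial_th=-S^h+\Pi$, the Bochner formula for a smooth section $\zeta$ reads
$$\Box|\zeta|^2=2\operatorname{Re}\langle\partial_t\zeta-g^{\bar qp}\nabla_p\nabla_{\bar q}\zeta,\zeta\rangle-|\nabla^{1,0}\zeta|^2-|\nabla^{0,1}\zeta|^2+\Pi(\zeta,\bar\zeta).$$
Let $X$ and $\xi$ be constant, and put $\zeta=\xi+\iota_X\beta$. Then $\nabla_{\bar q}\zeta_j=X^iT_{ij\bar q}$. In a $g$-unitary frame,
$$\Box|X|^2=-|\nabla^{1,0}X|^2+\sum_{j,q}|X^iT_{ij\bar q}|^2,$$
$$\Box|\zeta|^2=-2\operatorname{Re}\big(\nabla_pX^i\,T_{ij\bar p}\bar\zeta_j\big)-|\nabla^{1,0}\zeta|^2-\sum_{j,q}|X^iT_{ij\bar q}|^2-\sum_{i,p}|\overline{T_{ij\bar p}}\zeta_j|^2 .$$
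Adding these gives
$$\Box|X+\xi|_G^2=-\sum_{i,p}|\nabla_pX^i+\overline{T_{ij\bar p}}\zeta_j|^2-|\nabla^{1,0}\zeta|^2=-|\nabla^G(X+\xi)|^2 .$$
For the last equality, note that in the splitting $(X,\zeta)$ the metric $G$ is $g\oplus g^{-1}$, and the $\bar\partial$-operator is $(\partial_{\bar q}X^i,\ \partial_{\bar q}\zeta_j-X^iT_{ij\bar q})$. This proves the first identity in (2.2), which says $\partial_tG=-S^G$.

Summing over the coordinate frame and using Cauchy–Schwarz gives $|\partial H|_g^2\le-H\,\Box H$. This is $\Box\log H\le0$.

Finally, $\partial_t\Upsilon_i=-\nabla_iS^G$, with $S^G$ viewed as an endomorphism. The Bianchi identity then gives
$$\partial_t\Upsilon_i-g^{\bar qp}\nabla_p\nabla_{\bar q}\Upsilon_i=g^{\bar qp}T_{pi}^r\nabla_{\bar q}\Upsilon_r .$$
By the Bochner formula,
$$\Box|\Upsilon|^2=-|\nabla^{1,0}\Upsilon|^2-\sum_{p,r}|\nabla_{\bar p}\Upsilon_r-\overline{T_{pi\bar r}}\Upsilon_i|^2\le0.\qquad\blacksquare$$

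From now on, unmarked norms are Euclidean. Put
$$v=\log(\operatorname{tr}g+\operatorname{tr}g^{-1})\ge\log2,\qquad [\beta]=\log(1+|\beta|).$$
Note that $[\beta\pm\beta']\le[\beta]+[\beta']$. The definition of $G$ gives
$$e^v+e^{-v}|\beta|^2\le H\le e^v(1+|\beta|^2).$$
In particular $H\ge\max(2,2|\beta|)\ge1+|\beta|$. Hence
$$\max(v,[\beta])\le\log H\le v+2[\beta].\tag{2.3}$$
Diagonalizing $g$ shows that $\sigma^{n-1}\det g\ge\operatorname{tr}g$ and $\sigma^n\det g\ge1$. Therefore
$$\operatorname{tr}g\le F,\qquad1\le\sigma\le F,\qquad e^v\le2F.\tag{2.4}$$
Finally, if $u\ge0$, $\Box u\le0$ and $\eta$ is smooth and real, then
$$\Box(\eta^2u^2)\le-2\eta^2|\partial u|_g^2+8|\eta|\,u\,|\partial\eta|_g|\partial u|_g+u^2\,\Box\eta^2\le\big(\Box\eta^2+8|\partial\eta|_g^2\big)u^2.\tag{2.5}$$

## 3. A maximum principle without ellipticity constants

For $E\subset Q_1$ of positive Lebesgue measure $|E|$, define
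$$L(E)=1+\log\frac{|Q_1|}{|E|},\qquad\|f\|_E=\Big(\int_E|f|^{n+1}\det g\Big)^{1/(n+1)}.$$

The next lemma is a parabolic complex Alexandrov–Bakelman–Pucci estimate. Its method, comparison with an auxiliary Monge–Ampère equation followed by De Giorgi iteration, is that of Guo–Phong–Tong [GPT] and, in the parabolic case, Chen–Cheng [CC]. See also Liu [L]. We prove the form we need, discretizing time so that only elliptic existence theory is used.

**Lemma 6.** *Let $Z=\overline{B_r}\times[t_0,t_1]\subset Q_1$, and let $g$ be any smooth positive Hermitian matrix function on $Z$. Let $w$ be smooth on $Z$, with $w\le0$ on the parabolic boundary and $\Box w\le f$, where $f\ge0$ is continuous. Suppose that $\nu>1$, $A>0$ and*
$$\|f\|_E\le A\,L(E)^{-\nu}\quad\text{for all }E\subset Z\text{ of positive measure}.$$
*Then $w\le C(n,\nu)A$.*

*Proof.* Embed $\overline{B_1}$ in the torus $\mathbb T=\mathbb C^n/4(\mathbb Z+i\mathbb Z)^n$. Call $\psi\in C^\infty(\mathbb T)$ admissible if $\psi'':=I+(\psi_{i\bar j})>0$. We use three standard facts.

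**(a)** [Y, Theorem 4]. Let $\Theta(z,y)$ be smooth on $\mathbb T\times\mathbb R$ and nondecreasing in $y$. Suppose $\int_{\mathbb T}e^{\Theta(z,c)}=|\mathbb T|$ for some constant $c$. Then $\det\psi''=e^{\Theta(z,\psi)}$ has an admissible solution.

**(b)** [T, Proposition 2.1]. There are $c_n,C_n>0$ such that $\int_{\mathbb T}e^{-c_n(\psi-\sup\psi)}\le C_n$ for all admissible $\psi$.

**(c)** The Monge–Ampère energy $\mathcal E(\psi)=\int_0^1\int_{\mathbb T}\psi\det(y\psi)''\,dy$ is concave on admissible functions. Its first variation is $\int_{\mathbb T}\dot\psi\det\psi''$, and $\mathcal E(\psi)\le|\mathbb T|\sup\psi$.

Write $E_s=\{w>s\}$. We first prove that
$$|E_{s+y}|\le C(n)\,e^{-c_ny/a}\qquad\text{whenever } s,y\ge0 \text{ and } a>\|f\|_{E_s}.\tag{3.1}$$

*Step 1: a barrier.* Fix $\varepsilon>0$. The set $K=\{w\ge s+\varepsilon\}$ is a compact subset of $E_s$. Hence there is a smooth $\phi>0$ on $\mathbb T\times[t_0,t_1]$ with
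$$\phi\ge(f/a)^{n+1}\det g\ \text{ on }K,\qquad\int\phi<1.$$
Let $h=(t_1-t_0)/m$, $\tau_k=t_0+kh$ and $\phi_k=\phi(\cdot,\tau_k)$. Take $m$ so large that $h\sum_{k=1}^m\int_{\mathbb T}\phi_k\le1$. We construct admissible functions $0=\psi_0>\psi_1>\dots>\psi_m$ with
$$(\psi_{k-1}-\psi_k)\det\psi_k''=h\phi_k.\tag{3.2}$$

Given $\psi_{k-1}$, choose $0<\kappa<\min(h\phi_k/\det\psi_{k-1}'')$. Choose a smooth nondecreasing $\chi:\mathbb R\to(0,\infty)$ with $\chi(y)=y$ for $y\ge\kappa$ and $\chi(y)\to0$ as $y\to-\infty$. By (a), the equation
$$\det\psi_k''=h\phi_k/\chi(\psi_{k-1}-\psi_k)$$
has an admissible solution. The constant required in (a) exists by the intermediate value theorem.

At a minimum point of $\psi_{k-1}-\psi_k$ we have $\psi_k''\le\psi_{k-1}''$, so $\chi(\psi_{k-1}-\psi_k)>\kappa$ there. Thus $\psi_{k-1}-\psi_k>\kappa$ everywhere, and (3.2) holds.

By (c) and (3.2), $\mathcal E(\psi_{k-1})-\mathcal E(\psi_k)\le h\int_{\mathbb T}\phi_k$. Summing gives $|\mathbb T|\sup\psi_m\ge-1$. By (b),
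$$\int_{\mathbb T}e^{-c_n\psi_m}\le C(n).\tag{3.3}$$

*Step 2: comparison.* We claim that, for $m$ large,
$$w(z,\tau_k)+a\big(\psi_k(z)+|z|^2-1\big)\le s+\varepsilon\qquad(z\in\overline{B_r},\ 0\le k\le m).$$
Suppose not, and let $(z,k)$ maximize the left side. There $w>s+\varepsilon$, so $k\ge1$, $z\in B_r$ and $(z,\tau_k)\in K$. Maximality gives
$$-(w_{i\bar j})\ge a\psi_k'',\qquad w(z,\tau_k)-w(z,\tau_{k-1})\ge a(\psi_{k-1}-\psi_k).$$
By the arithmetic–geometric mean inequality and (3.2), at $(z,\tau_k)$ we have
$$\begin{aligned}f+h\sup_Z|w_{tt}|&\ge a\Big(\frac{\psi_{k-1}-\psi_k}{h}+\operatorname{tr}(g^{-1}\psi_k'')\Big)\\&\ge(n+1)\,a\Big(\frac{\phi}{\det g}\Big)^{\frac1{n+1}}\ \ge\ f+na\min_Z\Big(\frac\phi{\det g}\Big)^{\frac1{n+1}}.\end{aligned}$$
This is impossible for small $h$, which proves the claim.

Since $\psi_m\le\psi_k$ and $w$ is uniformly continuous, for large $m$ we get $w\le s+2\varepsilon+a(1-\psi_m)$ on $Z$. By (3.3) and Chebyshev's inequality, $|E_{s+y}|\le C(n)e^{-c_n(y-2\varepsilon)/a}$. Letting $\varepsilon\to0$ proves (3.1).

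*Step 3: iteration.* Put $a_k=2A\,2^{-k\nu}$, $s_0=0$ and $s_{k+1}=s_k+C'2^ka_k$, with $C'=C'(n)$ large. We show by induction that $|E_{s_k}|\le|Q_1|e^{1-2^k}$. This is clear for $k=0$. If it holds for $k$, the hypothesis gives $\|f\|_{E_{s_k}}<a_k$. Then (3.1) gives
$$|E_{s_{k+1}}|\le C(n)e^{-c_nC'2^k}\le|Q_1|e^{1-2^{k+1}}.$$
Since $\nu>1$, we conclude that $w\le\lim s_k\le C(n,\nu)A$. ∎

## 4. Potentials on time slices

Write $Q'=\overline{B_{4/5}}\times[-1,0]$.

**Lemma 7.** *Let $g$ be a smooth family of pluriclosed metrics on $Q_1$. There is a smooth skew matrix function $b$ on $Q'$ with $\partial_{\bar k}b_{ij}=T_{ij\bar k}$ such that, for every $s\in[-1,0]$,*
$$\int_{B_{4/5}}|b(\cdot,s)|^{1/2}\le C(n)\Big(\int_{B_1}\operatorname{tr}g(\cdot,s)\Big)^{1/2}.$$

*Proof.* For $n=1$ take $b=0$. Let $n\ge2$, fix $s$, and put $m=\int_{B_1}\operatorname{tr}g(\cdot,s)$. Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{0.95}$. Let $\mathcal N$ be the Newton kernel of $\sum_k\partial_k\partial_{\bar k}$, and set
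$$T'_{ij\bar k}=\partial_i(\chi g_{j\bar k})-\partial_j(\chi g_{i\bar k}),\qquad b^0_{ij}=\sum_k\partial_k\,\mathcal N*T'_{ij\bar k}.$$
The entries of $b^0$ are sums of second derivatives of Newton potentials of entries of $\chi g$. The Calderón–Zygmund weak $(1,1)$ inequality gives $|\{|b^0|>y\}|\le Cm/y$. Hence $\int_{B_1}|b^0|^{1/2}\le Cm^{1/2}$.

Next, $\partial_{\bar l}b^0_{ij}=T'_{ij\bar l}+e_{ij\bar l}$, where
$$e_{ij\bar l}=\sum_k\partial_k\,\mathcal N*\big(\partial_{\bar l}T'_{ij\bar k}-\partial_{\bar k}T'_{ij\bar l}\big).$$
The bracket is a constant-coefficient second-order expression in $\chi g$. It vanishes on $B_{0.95}$ because $g$ is pluriclosed. It is therefore unchanged if we multiply it by a fixed cutoff that vanishes on $B_{0.92}$ and equals $1$ outside $B_{0.95}$. Doing so and integrating by parts twice gives $|e|\le Cm$ on $B_{0.9}$.

On $B_{0.9}$ each form $\sum_le_{ij\bar l}\,d\bar z^l=\bar\partial b^0_{ij}-\sum_lT_{ij\bar l}\,d\bar z^l$ is $\bar\partial$-closed. Let $b^1_{ij}$ be its $\bar\partial$-primitive of least $L^2(B_{0.9})$ norm. Hörmander's estimate [H] gives $\|b^1\|_{L^2}\le Cm$. So $b=b^0-b^1$ satisfies the equation and the bound.

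The solution operator is linear, bounded on $L^2$, and independent of $s$. Together with interior elliptic regularity, this shows that $b$ is jointly smooth on $Q'$. ∎

## 5. The pointwise estimate

**Proposition 8.** *Under the hypotheses of Theorem 1 with $R=1$, there is a torsion potential on $Q_{3/5}$ with $\operatorname{tr}G\le C(n,N,\Lambda)$.*

*Proof.* All constants $C$ depend only on $n,N,\Lambda$. Put $\mu=N/(n+1)>3$.

### Step 1: integral bounds

For $y\ge0$, either $y\le4\log F$ or $F\le e^{y/4}$. Hence
$$Fy^N\le C\big(F\log^N(e+F)+e^{y/2}\big).\tag{5.1}$$
Take $y=L(E)$ and integrate over $E$. Since $|E|e^{L(E)}=e|Q_1|$, we get $\int_EF\le CL(E)^{-N}$. That is,
$$\|\sigma\|_E\le C\,L(E)^{-\mu}.\tag{5.2}$$
For $\varphi\ge0$, Hölder's inequality gives
$$\int_EF\varphi^{2n+2}\le\Big(\int_EF\varphi^N\Big)^{2/\mu}\Big(\int_EF\Big)^{1-2/\mu}.$$
Consequently
$$\int_EF\varphi^N\le C\quad\Longrightarrow\quad\|\sigma\varphi^2\|_E\le C\,L(E)^{-(\mu-2)}.\tag{5.3}$$

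Let $b$ be given by Lemma 7. Define a continuous function on $Q'$ by
$$\ell(z,t)=v(z,t)+[b(z,t)]+\Big(\int_{-1}^0[b(z,s)]^2\,ds\Big)^{1/2}.$$
By (2.4) and Lemma 7, the integrals of $e^{v/2}$ and of $e^{[b]/2}\le1+|b|^{1/2}$ over $Q'$ are at most $C$. We apply (5.1) directly to the first two terms of $\ell$. By Jensen's inequality, the $N$-th power of the third term is at most $\int_{-1}^0[b(z,s)]^N ds$, and we apply (5.1) for each $s$. This gives
$$\int_{Q'}F\ell^N\le C.\tag{5.4}$$

### Step 2: a family of torsion potentials

For $s\in[-1,0]$ put
$$J(z,t,s)=\int_s^tP(z,t')\,dt',\qquad\beta^s(z,t)=b(z,s)+J(z,t,s).$$
By (2.1), each $\beta^s$ is a torsion potential on $Q'$. Let $u^s=\log\operatorname{tr}G(g,\beta^s)$. This function is positive and smooth in $(z,t,s)$, and $\Box u^s\le0$ for each $s$ by Lemma 5.

For $r\le4/5$ define
$$\mathcal M(r)=\sup_{Q_r}v+\sup\big\{[J(z,t,s)]:(z,t),(z,s)\in Q_r\big\}.$$
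This is finite by smoothness, and nondecreasing in $r$. By (2.3),
$$u^t(z,t)\le2\ell(z,t),\qquad u^s(z,t)\le2\mathcal M(r)+2[b(z,s)]\quad\text{for }(z,t),(z,s)\in Q_r.\tag{5.5}$$

### Step 3: an estimate on thin slabs

Let $7/10\le r<r+\rho\le4/5$ and $0<\delta\le\rho/2$. Fix $t_1\in[-r^2,0]$ and put $t_0=t_1-2\delta$. Then
$$Z=\overline{B_{r+\rho}}\times[t_0,t_1]\subset Q_{r+\rho}.$$
Choose $\eta\in C_c^\infty(B_{r+\rho})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|D\eta|^2+|D^2\eta|\le C\rho^{-2}$. Define
$$w(z,t)=\eta(z)^2\int_{t_0}^tu^s(z,t)^2\,ds .$$
This function vanishes on the parabolic boundary of $Z$. By (2.5) and (5.5),
$$\begin{aligned}\Box w&\le u^t(z,t)^2+C\rho^{-2}\sigma\int_{t_0}^tu^s(z,t)^2\,ds\\&\le C\rho^{-2}\sigma\big(\ell^2+\delta\,\mathcal M(r+\rho)^2\big)=:f.\end{aligned}$$

Set $\nu=(\mu-1)/2$ and $\theta=(\mu+1)/4$. Since $\mu>3$,
$$1<\nu<\mu-2,\qquad\theta>1,\qquad\mu=\nu+2\theta .$$
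Every $E\subset Z$ has $|E|\le2\delta|Q_1|$, so $L(E)\ge|\log\delta|$. Thus (5.2)–(5.4) give
$$\|f\|_E\le C\rho^{-2}\big(1+\delta|\log\delta|^{-2\theta}\mathcal M(r+\rho)^2\big)L(E)^{-\nu}.$$
By Lemma 6,
$$w\le C\rho^{-2}\big(1+\delta|\log\delta|^{-2\theta}\mathcal M(r+\rho)^2\big).$$
For $z\in\overline{B_r}$ and $t\in[t_1-\delta,t_1]$, Cauchy–Schwarz now gives
$$\frac1\delta\int_{t_0}^{t_0+\delta}u^s(z,t)\,ds\le Y:=C\rho^{-1}\big(\delta^{-1/2}+|\log\delta|^{-\theta}\mathcal M(r+\rho)\big).\tag{5.6}$$

### Step 4: the metric and the drift

We have $v\le u^s$ for every $s$, and $t_1$ was arbitrary. So (5.6) gives $v\le Y$ on $Q_r$.

For every $s$ we also have $J(z,t,t')=\beta^s(z,t)-\beta^s(z,t')$. By (2.3),
$$[J(z,t,t')]\le u^s(z,t)+u^s(z,t').$$
Let $(z,t),(z,t')\in Q_r$ with $|t-t'|\le\delta$. Take $t_1=\max(t,t')$ and average over $s\in[t_0,t_0+\delta]$. By (5.6), $[J(z,t,t')]\le2Y$.

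For arbitrary $t,t'\in[-r^2,0]$, the matrix $J(z,t,t')$ is a sum of at most $1/\delta$ such increments. Hence $1+|J|\le\delta^{-1}e^{2Y}$, and so $\mathcal M(r)\le3Y+|\log\delta|$. We have proved
$$\mathcal M(r)\le C_1\rho^{-1}\big(\delta^{-1/2}+|\log\delta|^{-\theta}\mathcal M(r+\rho)\big),\tag{5.7}$$
with $C_1=C_1(n,N,\Lambda)$.

Take $\delta_j=e^{-j}$ and $\rho_j=eC_1j^{-\theta}$. Since $\theta>1$, there is $j_0=j_0(n,N,\Lambda)$ such that $\sum_{j\ge j_0}\rho_j\le1/10$ and $\delta_j\le\rho_j/2$ for all $j\ge j_0$. Put $r_{j_0}=7/10$ and $r_{j+1}=r_j+\rho_j$. Then (5.7) gives
$$\mathcal M(r_j)\le j^\theta e^{j/2}+e^{-1}\mathcal M(r_{j+1}).$$
We iterate this inequality. The remainder tends to zero because $\mathcal M(r_j)\le\mathcal M(4/5)<\infty$. Therefore
$$\mathcal M(7/10)\le e^{j_0}\sum_{j\ge j_0}j^\theta e^{-j/2}\le C.$$

### Step 5: choice of one potential

By (2.4) there is $s_*\in[-(7/10)^2,0]$ with $\int_{B_1}\operatorname{tr}g(\cdot,s_*)\le3\Lambda$. Put $u=u^{s_*}$. By (5.5) and Step 4, $u\le C+2[b(z,s_*)]$ on $Q_{7/10}$. Lemma 7 and (5.1) then give $\int_{Q_{7/10}}Fu^N\le C$.

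Let $\eta$ now be a fixed space-time cutoff that equals $1$ on $Q_{3/5}$ and vanishes near the parabolic boundary of $Q_{7/10}$. By (2.5), $\Box(\eta^2u^2)\le C\sigma u^2$. By (5.3) and Lemma 6 with exponent $\mu-2>1$, we get $\eta^2u^2\le C$. So $\beta^{s_*}$ is the required potential. ∎

## 6. Higher derivatives and proofs of the main results

The last step is the Calabi-type argument of [JS]. We carry it out at unit scale, so that rescaling gives the sharp dependence on $R$.

**Proposition 9.** *Let $g$ be a pluriclosed flow on $Q_{3/5}$ with a torsion potential $\beta$ such that $\operatorname{tr}G\le\Lambda'$. Then $G$, $G^{-1}$, $g$, $g^{-1}$, $\beta$ and all their derivatives are bounded on $Q_{1/2}$, in terms of $n$, $\Lambda'$ and the order of the derivative.*

*Proof.* Since $\det G=1$, both $G$ and $g$ are uniformly equivalent to the identity. Thus $W=|\Upsilon|^2_{g,G}$ is comparable to $|DG|^2$. By Lemma 5,
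$$\Box W\le0,\qquad\Box H\le-cW,\qquad|\partial H|\le CW^{1/2}.$$
Let $\eta\ge0$ be a cutoff that equals $1$ on $Q_{11/20}$ and vanishes near the parabolic boundary of $Q_{3/5}$. Consider a maximum point of $\Phi=\eta^2W+AH$.

If $\eta=0$ there, then $\Phi\le A\Lambda'$. Otherwise $\partial\Phi=0$ there, so $\eta\,\partial W=-2W\partial\eta-A\eta^{-1}\partial H$. Hence
$$0\le\Box\Phi\le W\,\Box\eta^2-4\eta\operatorname{Re}\langle\partial\eta,\partial W\rangle_g-cAW\le(C-cA)W+CA\eta^{-1}W^{1/2}.$$
With $A=(C+1)/c$, this bounds $\eta^2W$ at the maximum point. In both cases $\Phi$ is bounded, so $|DG|\le C$ on $Q_{11/20}$.

By (2.2), each entry of $G$ now solves a uniformly parabolic linear equation with bounded right side. The Krylov–Safonov estimate bounds $G$ in a parabolic Hölder space. The coefficient matrix $g^{-1}$ is a block of $G$, so it is Hölder continuous too. Interior $W^{2,1}_p$ estimates with large $p$ give a Hölder bound for $DG$. Schauder estimates applied to (2.2) and its derivatives then give all higher bounds. (See [Li] for these linear estimates.) Finally, $g$ and $\beta$ are smooth functions of $G$. ∎

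**Proof of Theorem 1.** The matrices $g(Rz,R^2t)$ form a pluriclosed flow on $Q_1$ that satisfies (1.2) with $R=1$. Torsion potentials rescale in the same way. Apply Propositions 8 and 9, and scale back. ∎

**Proof of Corollary 2.** Fix a finite holomorphic atlas in which $\tilde g$ is uniformly equivalent to $I$ and has bounded derivatives. There are $\rho_0,c\in(0,1)$, depending only on $\tilde g$, such that each $x\in B_{R/2}(p)$ is the center of a closed coordinate ball of radius $r=c\min(R,\sqrt t)$ contained in $B_R(p)$.

Apply Theorem 1 on the cylinder of radius $r$ with top center $(x,t)$. It gives $|D^jg|(x,t)\le C_jr^{-j}$. Hence $|\nabla^j\Upsilon|\le C_jr^{-1-j}$, and $f_k\le Kr^{-2}$.

For the last assertion, apply Proposition 9 to the given $G$ on the same cylinder, rescaled to unit size. ∎

**Proof of Corollary 3.** At any fixed point, Theorem 1 gives $|Dg|\le C/R$ and $|\partial_tg|\le C/R^2$ along a sequence $R\to\infty$. ∎

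**Proof of Corollary 4.** On a relatively compact coordinate ball in $U$, the functions $F$ and $\tilde F$ are comparable. Apply Theorem 1 to cylinders of a fixed radius whose top times tend to $\tau$. This bounds $g$, $g^{-1}$ and all space-time derivatives up to time $\tau$, which gives the convergence. If $U=M$ is compact, restart the flow from the limit metric using short-time existence [ST]. ∎

## 7. Sharpness

**(a) An $L^1$ bound on $F$ is not enough, even if $g\ge I$.** For $n=1$ the flow is $\partial_t\lambda=\partial_z\partial_{\bar z}\log\lambda$. For $0<\varepsilon\le1$ it has the cigar solution
$$c_\varepsilon(z,t)=\frac{\varepsilon}{|z|^2+e^{(t-1)/\varepsilon}}.$$
Let $\chi\in C_c^\infty(B_{3/2})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $\lambda_\varepsilon$ be the solution on $\mathbb C/4(\mathbb Z+i\mathbb Z)$ with $\lambda_\varepsilon(\cdot,-1)=1+\chi\,c_\varepsilon(\cdot,-1)$.

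By the maximum principle, $\lambda_\varepsilon$ stays between its initial extrema. So it exists for all $t\ge-1$, and $\lambda_\varepsilon\ge1$. Its integral is constant in time and is at most $16+\pi\varepsilon\log(1+4e^{2/\varepsilon})\le C$.

On $|z|=1$ we have $c_\varepsilon\le1\le\lambda_\varepsilon$. Comparison on $B_1$ therefore gives
$$\lambda_\varepsilon(0,0)\ge\varepsilon e^{1/\varepsilon}\to\infty\quad\text{as }\varepsilon\to0.$$
In any dimension, the flows $g=\operatorname{diag}(\lambda_\varepsilon(z_1,t),1,\dots,1)$ have $F\le(n+1)^{n+1}\lambda_\varepsilon$. Thus $F$ is bounded in $L^1(Q_1)$, while $g(0,0)$ is unbounded.

**(b) The exponent $n+1$ cannot be lowered.** Let $g_{FS}=\big(\partial_i\partial_{\bar j}\log(1+|z|^2)\big)$. Then $g=(n+1)(\varepsilon-t)g_{FS}$ solves the flow on $Q_1$. For $0\le q<n+1$,
$$\sigma^q\det g\le C(\varepsilon-t)^{n-q}.$$
The right side is bounded in $L^p(Q_1)$ for some $p>1$, uniformly as $\varepsilon\to0$. But $g(0,0)\to0$.

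**(c) The rate $R^{-2}$ in Corollary 2 is optimal.** The flat metric $g=\operatorname{diag}(|e^{z_1/R}|^2,1,\dots,1)$ is a static solution with $e^{-2}I\le g\le e^2I$ on $B_R$. At the origin $f_0(g,I)=R^{-2}$ for all times.

**(d) The bound on $\beta$ depends on the flow.** On a single time slice, bounds for $g$ and $g^{-1}$ do not bound any potential for the torsion. On $B_1\subset\mathbb C^2$ put
$$\varphi=\operatorname{Re}(z_1z_2)\log(|z|^2+\varepsilon^2),\qquad g=\operatorname{diag}(1+c\varphi_{1\bar1},\,1-c\varphi_{2\bar2}).$$
For a small $c>0$ independent of $\varepsilon$, this metric is pluriclosed and $\frac12I\le g\le2I$. Every solution of $\partial_{\bar k}\beta_{12}=T_{12\bar k}$ differs by a holomorphic function from
$$-c\varphi_{12}=-\tfrac c2\log(|z|^2+\varepsilon^2)+O(1).$$
So $\beta_{12}(0)$ minus the mean of $\beta_{12}$ over $\partial B_{1/2}$ is unbounded as $\varepsilon\to0$, whichever solution is chosen. Hence Corollary 2 cannot be reduced to [JS] by an estimate on time slices.
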